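\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sums}{\sideset{}{^*}\sum}

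\begin{document}
\title{Prime Gaps of Every Size in Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s conjectured that every positive real number is a limit point of the
normalized gaps between primes. We prove the analogue of this conjecture for the
Gaussian primes, and for the primes of every number field other than $\Q$, where a
gap is a prime-free ball circumscribed about a simplex of primes. Each range of
normalized radii occurs at least a constant times as often as the primes themselves.
In degree at least three we prove the same for distances between neighboring primes.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
In 1955, Erd\H{o}s \cite{erdos} showed that the limit points of the sequence
\begin{equation}\label{eqn_gaps}
\frac{p_{n+1} - p_n}{\log p_n}
\end{equation}
form a set of positive measure, as did Ricci independently. Erd\H{o}s conjectured
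that this set is all of $[0, \infty]$. It contains $\infty$ by a theorem of
Westzynthius \cite{west}, and $0$ by a theorem of Goldston, Pintz, and
Y{\i}ld{\i}r{\i}m \cite{GPY}. Banks, Freiberg, and Maynard \cite{BFM} proved that it has
lower density at least $1/8$, and this was raised to $1/4$ by Pintz \cite{pintz} and
to $1/3$ by Merikoski \cite{merikoski}.\footnote{The constant $25/74$ is announced in
the unrefereed note \cite{note}.} Recently OpenAI \cite{openai} showed that
\eqref{eqn_gaps} exceeds any given constant for a positive proportion of $n$.

The question makes sense in any number field $K$. If $K$ has degree $d$, then its
ring of integers $\calO_K$ is a lattice in $K \otimes \R \cong \R^d$, and the prime
elements near a point $\xi$ have average spacing of order $(\log |\xi|)^{1/d}$. Here the
existing results concern the two extremes. Castillo, Hall, Lemke Oliver, Pollack,
and Thompson \cite{CHLPT} obtained bounded gaps in every $K$, and Khale \cite{khale}
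constructed unusually large prime-free discs in imaginary quadratic fields. We know
of no result in the literature, for any field, which exhibits a specific limit point
other than $0$ and $\infty$.

We settle the problem for every $K \neq \Q$, with the following standard notion of a
gap. A \emph{hole} of a set $\calS \subseteq \R^d$ is an open ball which
contains no point of $\calS$, and whose boundary contains $d + 1$ affinely independent
points of $\calS$. These are the empty spheres of Delaunay \cite{delaunay}. For
$d = 1$ they are exactly the intervals between consecutive points.

\begin{theorem}\label{thm_holes}
Let $K$ be a number field of degree $d \geq 2$, and let $0 < a < b$. For all large
$x$, the ball of radius $x$ about the origin contains $\gg x^d/\log x$ holes of the primes of
$\calO_K$ whose center $\xi$ and radius $r$ satisfy
\begin{equation}\label{eqn_holes}
a < \frac{r}{(\log |\xi|)^{1/d}} < b.
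\end{equation}
In particular, every element of $[0, \infty]$ is a limit point of the normalized radii.
\end{theorem}

One may also measure gaps by pairs of primes. Call two distinct points of $\calS$
\emph{neighbors} if the closed ball having them as the ends of a diameter contains no
other point of $\calS$. For $d = 1$ this again means that they are consecutive.

\begin{theorem}\label{thm_pairs}
With the same hypotheses, there are $\gg x^d/\log x$ pairs of primes $\pi, \pi'$ of
$\calO_K$ with $|\pi|, |\pi'| \leq x$ and
\begin{equation}\label{eqn_pairs}
a < \frac{|\pi - \pi'|}{(\log |\pi|)^{1/d}} < b.
\end{equation}
If $d \geq 3$, this remains true when $\pi$ and $\pi'$ are required to be neighbors.
\end{theorem}

Both theorems are unconditional, and hold for any Euclidean norm $|\cdot|$ on
$K \otimes \R$. The implied constants depend on $K$, the norm, $a$, and $b$.

\begin{remarks}
The number of primes with $|\pi| \leq x$ has order $x^d/\log x$. By Euler's formula,
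$n$ points in the plane have at most $2n$ holes. So for quadratic fields the count in
Theorem \ref{thm_holes} has the correct order, and \eqref{eqn_holes} holds for a
positive proportion of all holes.

We do not obtain neighbors in Theorem \ref{thm_pairs} when $d = 2$. Nor do we prove
Erd\H{o}s's original conjecture: all of our geometric arguments need $d \geq 2$.
\end{remarks}

\begin{example}
Take $K = \Q(i)$ and any $\beta > 0$. There are infinitely many circles which pass
through three Gaussian primes $\pi_1, \pi_2, \pi_3$, enclose no Gaussian prime, and
have radius $(\beta + o(1)) \sqrt{\log |\pi_1|}$.
\end{example}

We first recall the strategy of \cite{BFM}. One marks several small regions, clears
the primes from the space around them, and sieves to show that a proportion of the
marked regions contain primes simultaneously. There is no control over \emph{which}
regions these are, and on the line this prevents one from naming a limit point. Our
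main observation is that in higher dimension the regions can be arranged so that
every possible outcome gives the same answer. For Theorem \ref{thm_holes} we
put them on a sphere. For Theorem \ref{thm_pairs} the exact proportion matters. The
sieve gives any proportion less than $1/4$, and in the plane this is just enough,
because Ambrus, Csisz\'arik, Matolcsi, Varga, and Zs\'amboki \cite{ACMVZ} proved that a
measurable set avoiding a given distance has upper density at most $0.247$.

Clearing primes by congruence conditions, as in \cite{BFM}, would leave too few
translates for our counts. We instead use weights of the kind introduced over $\Z$ in
\cite{openai}: the square of a sum, over sets of shifts, of products of divisor sums.
From that paper we take the orthogonality of different sets of shifts, the cancellation
which occurs at a prime, and the removal of the weight by a fourth moment. The
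truncation of the sum goes back to Maynard \cite{maynard}. We need a version
over $K$ which suppresses primes in one region and amplifies them in others, and we
prove it in full. The plan of counting wanted and unwanted primes in the translates of
a planar region, and then passing to Delaunay circles, also appears in Thorne's work
\cite{thorne} on congruent primes.

Section \ref{sec_sums} evaluates the divisor sums that we need. Section
\ref{sec_geometry} contains the geometry and makes no mention of primes. In
Section \ref{sec_proof} we construct the weights and prove both theorems.

\medskip
\noindent\textbf{Setup and notation.}
A \emph{prime} is a generator of a nonzero prime ideal of $\calO_K$, and $\calP$ is
the set of primes. We write $\Nm$ for the absolute norm, and $\kappa$ for the
residue of $\zeta_K(s)$ at $s = 1$.

Let $A_0(N)$ be the set of $n \in \calO_K$ with $0 < \sigma(n) \leq N$ for each real
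embedding $\sigma$ and $|\sigma(n)| \leq N$ for each complex one. Put
$$A = A_0(2N) \setminus A_0(N), \quad X = |A| \asymp N^d, \quad L = \log X, \quad
\ell = (\log N)^{1/d}.$$
Every $n \in A$ has $|n| \asymp N$. The symbol $\E$ denotes the average over $n \in A$.
Unless we say otherwise, limits are taken as $N \to \infty$ with all other data fixed,
and implied constants may depend on those data.

A \emph{region} is a bounded Jordan measurable subset of $\R^d$ of positive volume.
For a region $B$ we write
$$B(\ell) = \calO_K \cap \ell B, \qquad m(B) = \lim \frac{|B(\ell)|}{\kappa L}.$$
Thus $m$ is a positive constant multiple of volume.

\section{Divisor sums over nearby points}\label{sec_sums}

We use three known facts about $A$, which are collected in \cite[Section 2]{CHLPT}.
First, for $\Nm \mfq \leq X$ and any $\alpha \in \calO_K$,
\begin{equation}\label{eqn_lattice}
\#\{n \in A : n \equiv \alpha \bmod \mfq\}
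= \frac{X}{\Nm \mfq} + O\bigg( \Big(\frac{X}{\Nm \mfq}\Big)^{1 - 1/d} \bigg).
\end{equation}
Second, Mitsui's prime number theorem \cite{mitsui} and the class number formula give
\begin{equation}\label{eqn_mitsui}
|\calP \cap A| \sim \frac{X}{\kappa L}.
\end{equation}
Third, by a theorem of Hinz \cite{hinz} there is a $\theta = \theta(K) \in (0, 1/2)$
such that for every $C > 0$,
\begin{equation}\label{eqn_hinz}
\sum_{\Nm \mfq \leq X^{\theta}} \max_{(\alpha, \mfq) = 1}
\bigg| \#\{\pi \in \calP \cap A : \pi \equiv \alpha \bmod \mfq\}
- \frac{|\calP \cap A|}{\phi(\mfq)} \bigg| \ll_C \frac{X}{L^C}.
\end{equation}

\begin{definition}
A \emph{cutoff} is the restriction to $[0, \infty)$ of a smooth, compactly supported
function $F : \R \to \R$. Its \emph{length} is the least $s \geq 0$ such that $F$
vanishes on $[s, \infty)$. For nonzero $n \in \calO_K$ we put
$$\lambda_F(n) = \sum_{\mfd \mid (n)} \mu(\mfd) F\Big(\frac{\log \Nm \mfd}{L}\Big).$$
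For a finite list $\bF$ of cutoffs, $\lambda_{\bF}$ is the product of the corresponding
$\lambda_F$, and the length of $\bF$ is the sum of their lengths.
\end{definition}

The purpose of this section is to show that such sums, taken at different nearby
points, are independent on average. A star on a sum means that the variables are
distinct.

\begin{proposition}\label{prop_corr}
There are real constants $c(\bF)$, defined for nonempty lists $\bF$, with the
following property. Let $k \geq 0$, let $B_0, \dots, B_k$ be regions (not necessarily
distinct), and let $\bF_1, \dots, \bF_k$ be nonempty lists of total length $s$.
If $s < 1$, then
\begin{equation}\label{eqn_corr}
\sums_{\substack{h_i \in B_i(\ell) \\ 1 \leq i \leq k}}
\E \prod_{i = 1}^k \lambda_{\bF_i}(n + h_i)
\longrightarrow \prod_{i = 1}^k m(B_i) c(\bF_i).
\end{equation}
If $s < \theta$, then
\begin{equation}\label{eqn_corr_prime}
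\sums_{\substack{h_i \in B_i(\ell) \\ 0 \leq i \leq k}}
\E \, \one_{\calP}(n + h_0) \prod_{i = 1}^k \lambda_{\bF_i}(n + h_i)
\longrightarrow m(B_0) \prod_{i = 1}^k m(B_i) c(\bF_i).
\end{equation}
\end{proposition}

The proof combines the Fourier method of \cite[Section 4]{polymath} with an average
of singular series in the manner of Gallagher \cite{gallagher}. The corresponding
statements over $\Z$ are in \cite{openai}.

Since $A$ may contain elements of small norm, we make one preliminary observation.
Call $n \in A$ \emph{exceptional} if $\Nm(n + h) \leq X^{1/2}$ for one of the $O(L)$
shifts $h$ under consideration. By the unit theorem an ideal has $O(L^d)$ generators
of size $O(N)$, so there are at most $X^{1/2 + o(1)}$ exceptional $n$. All the functions
we average are $O(X^{o(1)})$ by the divisor bound, so these $n$ never affect a limit.
If $n$ is not exceptional and $F$ has length at most $1/2$, then
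\begin{equation}\label{eqn_at_prime}
\lambda_F(n + h) = F(0) \quad \text{whenever } n + h \in \calP.
\end{equation}

\subsection{Proof of Proposition \ref{prop_corr}}
Write $\bF_i = (F_{ij})_j$, fix the shifts, and expand the divisor sums. The
conditions $\mfd_{ij} \mid (n + h_i)$ are either inconsistent or define one class
modulo the least common multiple $\mfq$ of the $\mfd_{ij}$. This ideal is squarefree,
has norm at most $X^s$, and arises from at most $C^{\omega(\mfq)}$ tuples. Here
$\omega$ counts prime factors and $C$ denotes a constant.

In \eqref{eqn_corr}, the errors from \eqref{eqn_lattice} contribute
$O(X^{-(1 - s)/d + o(1)})$ to the average. In \eqref{eqn_corr_prime} we first replace
the condition $n \in A$ by $n + h_0 \in A$, which changes $O(\ell X^{1 - 1/d})$ terms.
A prime $n + h_0$ which is not coprime to $\mfq$ has norm at most $X^{1/2}$, and such
terms are negligible as above. To the coprime classes we apply \eqref{eqn_hinz}. The factor
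$C^{\omega(\mfq)}$ is removed by Cauchy--Schwarz and the trivial bound
$O(X/\phi(\mfq))$ for each summand. In both cases the error is smaller than any power
of $1/L$, uniformly in the shifts, and so it may be summed over them.

What remains is
\begin{equation}\label{eqn_main}
\sum_{(\mfd_{ij})} \delta\big((\mfd_{ij})\big) \prod_{i, j} \mu(\mfd_{ij})
F_{ij}\Big(\frac{\log \Nm \mfd_{ij}}{L}\Big),
\end{equation}
multiplied in the second case by $|\calP \cap A|/X$. Here $\delta$ is the proportion
of classes $n \bmod \mfq$ which satisfy the divisibility conditions. In the second
case this proportion is taken among the classes with $n + h_0$ coprime to $\mfq$.

Represent each cutoff, for $t \geq 0$, as
\begin{equation}\label{eqn_fourier}
F_{ij}(t) = \int_{\R} \varphi_{ij}(u_{ij}) e^{-w_{ij} t} \, du_{ij}, \qquad
w_{ij} = T_{ij}(1 + \sqrt{-1} \, u_{ij}),
\end{equation}
with $\varphi_{ij}$ a Schwartz function and $T_{ij} \geq 1$ fixed. Fourier inversion
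provides such a representation for any choice of $T_{ij}$. Put $z_{ij} = w_{ij}/L$
and $p = \Nm \mfp$. By absolute convergence, \eqref{eqn_main} equals
$$\int \prod_{i, j} \varphi_{ij}(u_{ij}) \prod_{\mfp} E_{\mfp} \; du,$$
where $E_{\mfp}$ is the average of
$$\prod_{i \geq 1 \, : \, \mfp \mid (n + h_i)} \ \prod_j (1 - p^{-z_{ij}})$$
over $n \bmod \mfp$, subject in the second case to $\mfp \nmid (n + h_0)$.

For a nonempty set $S$ of indices of the list $\bF_i$, write
$z_{iS} = \sum_{j \in S} z_{ij}$. Define
$$H_{\mfp} = E_{\mfp} \prod_{i = 1}^k \prod_{S \neq \emptyset}
(1 - p^{-1 - z_{iS}})^{(-1)^{|S|}}, \qquad H = \prod_{\mfp} H_{\mfp},$$
so that
\begin{equation}\label{eqn_euler}
\prod_{\mfp} E_{\mfp} = H \prod_{i = 1}^k \prod_{S \neq \emptyset}
\zeta_K(1 + z_{iS})^{(-1)^{|S|}}.
\end{equation}
We always have $H_{\mfp} = 1 + O(1/p)$. If the shifts are distinct modulo $\mfp$, then
$$E_{\mfp} = 1 + \sum_i \sum_{S \neq \emptyset} (-1)^{|S|} p^{-1 - z_{iS}} + O(p^{-2}),$$
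and hence $H_{\mfp} = 1 + O(p^{-2})$. These bounds are uniform in $u$.

We claim that the mean of $H$ over the tuples of distinct shifts is $O(1)$ uniformly in
$u$, and tends to $1$ for each fixed $u$. For $y \geq 1$, factor
$H = H_{\leq y} H_{> y}$ according to the size of $p$, and put
$$W_y = e^{C/y} \prod_{i < i'} \ \prod_{\mfp \mid (h_i - h_{i'}), \ p > y}
\Big(1 + \frac{C}{p}\Big).$$
For a suitable $C$ we have $|H|, |H_{\leq y}| \leq W_1$ and $|H_{> y} - 1| \leq W_y - 1$.
The nonzero elements of an ideal $\mfa$ have size $\gg (\Nm \mfa)^{1/d}$, so by packing
only $O(\ell^d/\Nm \mfa)$ of them have size $O(\ell)$. Thus $\mfa$ divides a given
difference $h_i - h_{i'}$ for a proportion $O(1/\Nm \mfa)$ of the tuples. Expanding
the product, we find for any fixed $C'$ that
$\prod_{\mfp \mid (h_i - h_{i'}), \, p > y} (1 + C'/p)$ has mean
$$1 + O\bigg( \prod_{p > y} \Big(1 + \frac{C'}{p^2}\Big) - 1 \bigg) = 1 + O(1/y).$$
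By H\"older's inequality $W_y^2$ also has mean $1 + O(1/y)$. This gives the uniform
bound. Since $(W_y - 1)^2 \leq W_y^2 - 1$, it also shows that $|H - H_{\leq y}|$ has mean
$O(y^{-1/2})$.

For fixed $y$ and $u$, the product $H_{\leq y}$ tends to its value at $z = 0$, uniformly
in the shifts. At $z = 0$ the factor $H_{\mfp}$ is $(1 - 1/p)^{-k}$ times the
proportion of permitted $n \bmod \mfp$ for which $\mfp$ divides none of
$n + h_1, \dots, n + h_k$. Its average over $h_1, \dots, h_k \bmod \mfp$ is exactly $1$.
The shifts equidistribute modulo any fixed ideal, so the mean of $H_{\leq y}$ tends to
$1$ by the Chinese remainder theorem. Letting $y \to \infty$ proves the claim.

We turn to the zeta factors in \eqref{eqn_euler}. For $\Re w \geq 1$ we have
$$\zeta_K(1 + w/L) \ll L, \qquad \zeta_K(1 + w/L)^{-1} \ll |w|^2/L.$$
The second bound comes from the pole if $|w|/L$ is small, and from the Euler product
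otherwise. A nonempty set has one more odd subset than it has nonempty even subsets.
So the product of the zeta factors is $O(L^{-k} (1 + |u|)^{O(1)})$, and for fixed $u$
it is asymptotic to $(\kappa L)^{-k} \prod_i R((w_{ij})_j)$, where
$$R\big((w_j)_j\big) = \prod_{S \neq \emptyset} w_S^{\,(-1)^{|S| + 1}}, \qquad
w_S = \sum_{j \in S} w_j.$$
The number of tuples of shifts is asymptotic to $\prod_i (m(B_i) \kappa L)$. Dominated
convergence and \eqref{eqn_mitsui} now give \eqref{eqn_corr} and
\eqref{eqn_corr_prime}, with
\begin{equation}\label{eqn_c}
c(\bF) = \int \prod_j \varphi_j(u_j) \, R\big((w_j)_j\big) \, du.
\end{equation}
The case $k = 1$ of \eqref{eqn_corr} shows that this number is real, and that it does
not depend on the choices made in \eqref{eqn_fourier}. \qed

\subsection{The constants}
We need the exact value of $c(\bF)$ only for lists of one or two cutoffs. For longer
lists it is enough to know that very short cutoffs can be ignored.

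\begin{lemma}\label{lemma_c}
We have
$$c(F) = -F'(0), \qquad c(F, G) = \int_0^{\infty} F'(t) G'(t) \, dt.$$
Moreover, let $\bG$ be a nonempty list, and let $F_1, \dots, F_k$ be cutoffs with
$F_j(0) = 1$. Write $F^T(t) = F(Tt)$. Then
$$\lim_{T \to \infty} c(\bG, F_1^T, \dots, F_k^T) = c(\bG).$$
\end{lemma}

\begin{proof}
The first two formulas follow on differentiating \eqref{eqn_fourier}, since $R(w) = w$ and
$$R(w_1, w_2) = \frac{w_1 w_2}{w_1 + w_2}
= \int_0^{\infty} w_1 e^{-w_1 t} \, w_2 e^{-w_2 t} \, dt.$$

For the limit, fix representations \eqref{eqn_fourier} of the $F_j$ and of the members
of $\bG$. We represent $F_j^T$ by keeping $\varphi_j$ and multiplying $w_j$ by $T$. Let
$S$ run over all sets of indices of $\bG$, including the empty set, and let $U$ run
over nonempty sets of the other indices. Since $\sum_S (-1)^{|S|} = 0$, the kernel $R$
in \eqref{eqn_c} is the kernel for $\bG$ multiplied by
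$$\prod_U \prod_S \Big(1 + \frac{w_S}{w_U}\Big)^{(-1)^{|U| + |S| + 1}}.$$
Each factor tends to $1$ as $T \to \infty$. It is also at most $1 + |w_S|$ in absolute
value, because $w_U$ and $w_U + w_S$ have real part at least $1$. Dominated convergence
applies, and $\int \varphi_j = F_j(0) = 1$.
\end{proof}

\section{Patterns That Force a Gap}\label{sec_geometry}

The following definition records the information that the sieve will supply.

\begin{definition}
A \emph{pattern} consists of a number $\rho \in (0, 1/4)$ and disjoint regions
$B_0, B_1, \dots, B_r$, with $r \geq 1$. A locally finite set $\calS \subseteq \R^d$
\emph{fits} the pattern if it is disjoint from $B_0$ and meets more than $\rho r$ of
$B_1, \dots, B_r$.
\end{definition}

\begin{proposition}\label{prop_patterns}
Let $d \geq 2$ and $0 < a < b$. For each of the following properties there are a pattern and a
bounded set $\mathcal{B}$, such that every $\calS$ which fits the pattern has that property.
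\begin{enumerate}
\item[(i)] $\calS$ has a hole contained in $\mathcal{B}$ with radius in $(a, b)$.
\item[(ii)] (For $d = 2$.) Two points of $\calS \cap \mathcal{B}$ are at a distance in $(a, b)$.
\item[(iii)] (For $d \geq 3$.) Two points of $\calS \cap \mathcal{B}$ are neighbors in
$\calS$ and are at a distance in $(a, b)$.
\end{enumerate}
\end{proposition}

For (ii), and nowhere else, we use the following result \cite[Theorem 1]{ACMVZ}. Its
proof is computer assisted.

\begin{lemma}[Ambrus, Csisz\'arik, Matolcsi, Varga, Zs\'amboki]\label{lemma_density}
A Lebesgue measurable subset of the plane with no two points at distance $1$ has
upper density at most $0.2470$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop_patterns}]
Put $\beta = (a + b)/2$. In each part, $\eta > 0$ is chosen last and is sufficiently small.

(i) Take $\rho = 1/5$ and $r = 5d$. As $d \geq 2$, the sphere $|x| = \beta$ is not
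covered by finitely many hyperplanes. We may therefore choose $x_1, \dots, x_r$ on it so that any
$d + 1$ of them are affinely independent. Let
$$B_0 = \{ |x| < \beta \}, \qquad B_i = \{ |x - x_i| < \eta \} \setminus B_0.$$
If $\calS$ fits this pattern, it has points $s_0, \dots, s_d$ in $d + 1$ different $B_i$.

For $(\xi, t) \in \R^d \times \R$, define
$$q_{\xi, t}(x) = |x|^2 - \beta^2 - 2 \langle \xi, x \rangle - t
= |x - \xi|^2 - (\beta^2 + |\xi|^2 + t).$$
Let $Q$ be the set of $(\xi, t)$ for which $q_{\xi, t} \geq 0$ on $\calS$. It is closed
and convex, and it contains $(0, 0)$. We minimize over $Q$ the affine function
$$\psi(\xi, t) = \sum_{j = 0}^d q_{\xi, t}(s_j).$$
We have $\psi(0, 0) \ll \eta$. If $(\xi, t) \in Q$ and $\psi(\xi, t) \leq \psi(0, 0)$,
then $0 \leq q_{\xi, t}(s_j) \ll \eta$, and so $2 \langle \xi, s_j \rangle + t = O(\eta)$
for each $j$. The $s_j$ are within $\eta$ of the vertices of one of finitely many
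nondegenerate simplices, and it follows that
\begin{equation}\label{eqn_small}
|\xi| + |t| \ll \eta,
\end{equation}
with a constant depending only on the $x_i$.

The minimizers of $\psi$ therefore form a nonempty compact face of $Q$. Let $(\xi, t)$ be
an extreme point of this face, and hence of $Q$. The ball $\{q_{\xi, t} < 0\}$ misses
$\calS$, and by \eqref{eqn_small} it has center $O(\eta)$ and radius $\beta + O(\eta)$.
Suppose that it is not a hole. Then some nonzero affine function vanishes at all points
of $\calS$ on its boundary. At the other points $s \in \calS$ we have
$q_{\xi, t}(s) \geq \epsilon (1 + |s|)$ for some $\epsilon > 0$, by local finiteness and
quadratic growth. So we can add a small multiple of that affine function to
$q_{\xi, t}$, with either sign, and remain in $Q$. This contradicts extremality.

(ii) Take $\rho = 0.249$, and choose $s$ so large that $\rho s^2/(s + 2\beta)^2 > 0.248$.
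Partition $[0, s)^2$ into congruent half-open squares $B_1, \dots, B_r$ of diameter
less than $\eta$, and let $B_0$ be any region disjoint from them. Suppose that $\calS$ fits,
and let $U$ be the union of the squares that it meets.

The periodic set $U + (s + 2\beta) \Z^2$ has density greater than $0.248$. By Lemma
\ref{lemma_density}, rescaled, it contains two points at distance $\beta$. Different
translates of $U$ are at least $2\beta$ apart, so $U$ itself contains two such points.
The corresponding points of $\calS$ are at a distance within $2\eta$ of $\beta$.

(iii) We build a long version of the spindle of Moser and Raiskii (see \cite{raiskii})
in a three-dimensional subspace. Let $k$ be large and $D = 2\sqrt{2/3}$. Choose $R$ with
$$k \arcsin \frac{D}{2R} + \arcsin \frac{1}{2R} = \pi.$$
Then $R \to \infty$ with $k$, and we can place $u_0, \dots, u_k$ in order around a
circle of radius $R$ so that $|u_j - u_{j - 1}| = D$ and $|u_k - u_0| = 1$. For
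$1 \leq j \leq k$, let $\Delta_j$ be the vertex set of an equilateral triangle of side $1$,
perpendicular to the segment $u_{j - 1} u_j$ and centered at its midpoint. Since
$1/3 + D^2/4 = 1$, each point of $\Delta_j$ is at distance $1$ from $u_{j - 1}$ and from $u_j$.
We have defined $r = 4k + 1$ points, and they have two properties.

First, any $k + 1$ of them include two at distance $1$. Indeed, a counterexample has at
most one point in each of the $k$ regular tetrahedra $\{u_{j - 1}\} \cup \Delta_j$. So
it has exactly one in each, and it contains $u_k$. Whenever it contains $u_j$ with
$j \geq 1$, it misses $\Delta_j$ and so contains $u_{j - 1}$. It therefore contains both
$u_k$ and $u_0$, a contradiction.

Second, any two of them are more than $4/5$ apart if $k$ is large. Each $u_j$ and each
$\Delta_j$ lies in a half-plane bounded by the axis of the circle, at distance at least
$R - 1$ from the axis. These $2k + 1$ half-planes make angles of at least $D/(2R)$ with each
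other. Points in different half-planes are thus at least $2(R - 1) \sin(D/(4R))$ apart, and
this tends to $D/2 > 4/5$. Points in the same half-plane are at distance $1$.

Fix such a $k$, and dilate by $\beta$ to obtain points $x_1, \dots, x_r$. Take
$\rho = k/(4k + 1)$, and let $B_i$ be the open ball of radius $\eta$ about $x_i$ in $\R^d$.
Let $\mathcal{B}$ be a ball containing everything within $2\beta$ of any $x_i$, and put
$B_0 = \mathcal{B} \setminus \bigcup_{i \geq 1} B_i$.

If $\calS$ fits, then by the first property it meets some $B_i$ and $B_j$ with
$|x_i - x_j| = \beta$. Choose $s \in \calS \cap B_i$ and $s' \in \calS \cap B_j$ as close
together as possible. Their distance is within $2\eta$ of $\beta$. Suppose that a third point
$z \in \calS$ lies in the closed ball with diameter $ss'$, so that
\begin{equation}\label{eqn_thales}
|z - s|^2 + |z - s'|^2 \leq |s - s'|^2.
\end{equation}
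Then $z$ is within $\beta/\sqrt{2} + O(\eta)$ of $x_i$ or $x_j$. Since $z \notin B_0$ and
$1/\sqrt{2} < 4/5$, the second property forces $z \in B_i \cup B_j$. But then
\eqref{eqn_thales} contradicts the choice of $s$ and $s'$. Hence they are neighbors.
\end{proof}

\section{Proof of Theorems \ref{thm_holes} and \ref{thm_pairs}}\label{sec_proof}

Fix a pattern $\rho, B_0, \dots, B_r$. Call $n \in A$ \emph{good} if the set
$\ell^{-1}(\calP - n)$ fits it. We will show that
\begin{equation}\label{eqn_good}
\#\{n \in A : n \text{ is good}\} \gg X
\end{equation}
for all large $N$. We define a weight on $A$, compute its moments, and deduce
\eqref{eqn_good}. The theorems then follow from Proposition \ref{prop_patterns}.

\medskip
\noindent\textbf{The weight.}
Fix $\rho'$ with $\rho < \rho' < 1/4$. Choose a small $\tau \in (0, \theta/2)$ and a cutoff $G$
of length at most $1/4 - \tau$ such that
$$G(0) = 1, \qquad g := c(G, G) = \int_0^{\infty} G'(t)^2 \, dt < \frac{1}{\rho'}.$$
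This is possible because $1/\rho' > 4$: we take a smooth approximation to
$\max(1 - 4t, 0)$. Put $g_4 = c(G, G, G, G)$, which is nonnegative by \eqref{eqn_corr}.
Then choose $M$ so large that
\begin{equation}\label{eqn_M}
M - 1 - \sqrt{(g_4 + 1) M} > \rho' g M.
\end{equation}
Define
$$\gamma_0 = 0, \qquad \gamma_i = \sqrt{M/m(B_i)} \quad (1 \leq i \leq r).$$
The weight will multiply the density of primes in $n + \ell B_i$ by about $\gamma_i^2$.

Fix a cutoff $F$ which equals $1$ on $[0, 1/2]$ and vanishes on $[1, \infty)$, and put
$v = \int_0^\infty F'(t)^2 \, dt$. Let $J$ and $T \geq 2/\tau$ be large parameters, to be
chosen in that order. For $1 \leq j \leq J$ put
$$t_j = 2^{-j}/T, \qquad F_j(t) = F(t/t_j), \qquad \lambda_j = \lambda_{F_j}.$$
The derivative of $F_j$ vanishes outside $(t_j/2, t_j)$. These intervals are disjoint, so
Lemma \ref{lemma_c} gives
\begin{equation}\label{eqn_orth}
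c(F_j) = 0, \qquad c(F_j, F_j) = v/t_j, \qquad c(F_j, F_{j'}) = 0 \quad (j \neq j').
\end{equation}
We also put $t_0 = 0$ and $\lambda_0 = 1$, and we define coefficients
$$e_{i0} = 1, \qquad e_{ij} = (\gamma_i - 1)/J \quad (1 \leq j \leq J).$$
They satisfy
\begin{equation}\label{eqn_coeff}
\sum_{j = 0}^J e_{ij} = \gamma_i, \qquad \sum_{j = 0}^J |e_{ij}| \leq \gamma_i + 2.
\end{equation}

Let $\Omega = B_0(\ell) \cup \dots \cup B_r(\ell)$, and write $i(h) = i$ for
$h \in B_i(\ell)$. Our weight is $f(n)^2$, where
\begin{equation}\label{eqn_f}
f(n) = \sum_{\substack{j : \Omega \to \{0, \dots, J\} \\ \sum_h t_{j(h)} \leq \tau}}
\ \prod_{h \in \Omega} e_{i(h), j(h)} \, \lambda_{j(h)}(n + h).
\end{equation}
In each term at most $\tau/t_J$ shifts have a nonzero label $j(h)$, and this bound is
independent of $N$. The cutoffs in each term have total length at most $\tau$.

\medskip
\noindent\textbf{Moments of the weight.}
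Expand $f^4$, and sort the terms according to the number of shifts in each region which
carry each nonzero quadruple of labels. This writes $\E f^4$ as a fixed finite linear
combination of sums \eqref{eqn_corr}, each of total length at most $4\tau < 1$. Hence
\begin{equation}\label{eqn_fourth}
\E f^4 = O(1).
\end{equation}

We treat $f^2$ in the same way, but keep the main terms. By \eqref{eqn_orth}, only
the terms in which the two labels agree at every shift contribute to the limit. Those in
which $k_{ij}$ shifts of $B_i(\ell)$ carry the labels $(j, j)$, for $0 \leq i \leq r$ and
$1 \leq j \leq J$, contribute
\begin{equation}\label{eqn_term}
\prod_{i, j} \frac{1}{k_{ij}!} \Big( \frac{m(B_i) e_{ij}^2 v}{t_j} \Big)^{k_{ij}}.
\end{equation}
To sum these, put
$$V = v \sum_{i = 0}^r (\gamma_i - 1)^2 m(B_i), \qquad \nu_j = \frac{V}{J^2 t_j},
\qquad \nu = \sum_{j = 1}^J \nu_j.$$
Let $Z_1, \dots, Z_J$ be independent Poisson variables with means $\nu_j$, and let
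$\Phi(u)$ be the probability that $\sum_j t_j Z_j \leq u$. By the multinomial theorem, the
sum of \eqref{eqn_term} over all $(k_{ij})$ with $\sum k_{ij} t_j \leq u$ is
$e^{\nu} \Phi(u)$. In particular,
\begin{equation}\label{eqn_second}
\E f^2 \longrightarrow e^{\nu} \Phi(\tau) \geq 1.
\end{equation}
The mean of $\sum_j t_j Z_j$ is $V/J$. So Markov's inequality gives
\begin{equation}\label{eqn_markov}
1 - \frac{2V}{\tau J} \leq \Phi(u) \leq 1 \qquad (u \geq \tau/2),
\end{equation}
whatever the value of $T$.

Write $\E_f$ and $\Prob_f$ for expectation and probability when $n \in A$ is chosen with
probability proportional to $f(n)^2$. We need the sums
$$S_i(\Psi, q) = \sums_{h_1, \dots, h_q \in B_i(\ell)} \E_f \prod_{k = 1}^q \Psi(n + h_k)$$
for $(\Psi, q) = (\one_{\calP}, 1)$, $(\lambda_G^2, 1)$, $(\lambda_G^4, 1)$, and
$(\lambda_G^2, 2)$. Expand $f^2$ once more, and let $j_k$ and $j_k'$ be the two labels at $h_k$.

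If $\Psi = \one_{\calP}$, then \eqref{eqn_at_prime} lets us replace
$\lambda_{j_1}(n + h_1)$ and $\lambda_{j_1'}(n + h_1)$ by $1$. The remaining cutoffs have total
length at most $2\tau < \theta$, so \eqref{eqn_corr_prime} applies. In the other cases the
total length is at most $2\tau + 4(1/4 - \tau) < 1$, so \eqref{eqn_corr} applies. In all cases the shifts
other than the $h_k$ contribute \eqref{eqn_term} as before. The two constraints coming from
\eqref{eqn_f} become $\sum k_{ij} t_j \leq u$, with
$$u = u(j, j') = \tau - \max\Big( \sum_{k = 1}^q t_{j_k}, \ \sum_{k = 1}^q t_{j_k'} \Big)
\geq \frac{\tau}{2}.$$
Dividing by \eqref{eqn_second}, we obtain
\begin{equation}\label{eqn_marked}
S_i(\Psi, q) \longrightarrow m(B_i)^q \sum_{j, j' \in \{0, \dots, J\}^q}
\frac{\Phi(u(j, j'))}{\Phi(\tau)} \prod_{k = 1}^q e_{i j_k} e_{i j_k'} \, c_{\Psi}(j_k, j_k').
\end{equation}
Here $c_{\Psi}(j, j') = 1$ if $\Psi = \one_{\calP}$. If $\Psi = \lambda_{\bG}$, then
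$c_{\Psi}(j, j') = c(\bG, F_j, F_{j'})$, where a cutoff with index $0$ is omitted.

By \eqref{eqn_markov}, we can make the ratios $\Phi(u)/\Phi(\tau)$ as close to $1$ as we
like by taking $J$ large, uniformly in $T$. With $J$ fixed, Lemma \ref{lemma_c} shows that each of the
finitely many numbers $c(\bG, F_j, F_{j'})$ tends to $c(\bG)$ as $T \to \infty$. In view of
\eqref{eqn_coeff}, the four limits \eqref{eqn_marked} can thus be made arbitrarily close to
$$M_i, \qquad g M_i, \qquad g_4 M_i, \qquad g^2 M_i^2$$
respectively, for all $i$ at once. Here $M_i = \gamma_i^2 m(B_i)$, which is $0$ for
$i = 0$ and $M$ otherwise.

Now let
$$P_i(n) = \sum_{h \in B_i(\ell)} \one_{\calP}(n + h), \qquad
Y_i(n) = \sum_{h \in B_i(\ell)} \lambda_G(n + h)^2.$$
Then $\E_f P_i = S_i(\one_{\calP}, 1)$, and
$$\E_f (Y_i - gM)^2 = S_i(\lambda_G^2, 2) + S_i(\lambda_G^4, 1)
- 2gM S_i(\lambda_G^2, 1) + g^2 M^2.$$
We may therefore fix $J$ and $T$ so that, for all large $N$ and $1 \leq i \leq r$,
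\begin{equation}\label{eqn_moments}
\E_f P_0 \leq \frac{\rho' - \rho}{2}, \qquad \E_f P_i \geq M - 1, \qquad
\E_f (Y_i - gM)^2 \leq (g_4 + 1) M.
\end{equation}

\medskip
\noindent\textbf{Counting good translates.}
By \eqref{eqn_at_prime} we have $P_i(n) \leq Y_i(n)$ unless $n$ is exceptional. So for
$i \geq 1$, Cauchy--Schwarz and \eqref{eqn_moments} give
\begin{align*}
M - 1 \leq \E_f P_i & \leq \E_f \big( Y_i \one_{P_i > 0} \big) + o(1) \\
& \leq gM \, \Prob_f(P_i > 0) + \sqrt{(g_4 + 1) M} + o(1).
\end{align*}
By \eqref{eqn_M}, it follows that $\Prob_f(P_i > 0) \geq \rho'$ for large $N$.

Let $U(n)$ be the proportion of $i \in \{1, \dots, r\}$ with $P_i(n) > 0$. If $n$ is not
good, then $U(n) \leq \rho$ or $P_0(n) \geq 1$. Hence
$$\rho' \leq \E_f U \leq \rho + \E_f P_0 + \Prob_f(n \text{ is good}),$$
and so $\Prob_f(n \text{ is good}) \geq (\rho' - \rho)/2$. Another application of
Cauchy--Schwarz gives
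$$\frac{\#\{n \in A : n \text{ is good}\}}{X}
\geq \Big( \frac{\rho' - \rho}{2} \Big)^2 \, \frac{(\E f^2)^2}{\E f^4}.$$
Together with \eqref{eqn_fourth} and \eqref{eqn_second}, this proves \eqref{eqn_good}.

To finish, choose $a < a' < b' < b$, and apply \eqref{eqn_good} to one of the patterns
which Proposition \ref{prop_patterns} provides for the interval $(a', b')$. Each good $n$ gives
a hole, a pair of primes, or a pair of neighboring primes, according to the pattern.
This object lies within $O(\ell)$ of $n$, and its radius or distance lies in
$(a' \ell, b' \ell)$. Any one object can arise from only $O(\ell^d) = O(\log N)$ values of $n$.
We thus obtain $\gg N^d/\log N$ different ones.

Every point $\xi$ within $O(\ell)$ of $A$ has $|\xi| \asymp N$, and so
$(\log |\xi|)^{1/d} \sim \ell$. Hence \eqref{eqn_holes} or \eqref{eqn_pairs} holds once $N$ is
large. Taking $N = \lfloor \epsilon x \rfloor$ for a small constant $\epsilon > 0$ places
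all of these objects in the ball of radius $x$. This proves Theorems \ref{thm_holes} and
\ref{thm_pairs}. \qed

\end{document}
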